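\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\widehat{\mathcal D}}
\newcommand{\Dv}{\mathcal D_v}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[An Adamyan--Arov--Krein theorem]{An Adamyan--Arov--Krein theorem for Bergman, Fock and Dirichlet type spaces}
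\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel form, singular values, Schatten class, Bergman space, Dirichlet type space, rational approximation.}
\subjclass[2020]{Primary: 47B35. Secondary: 47B10, 30H20, 41A20, 15B05.}

\begin{abstract}
On the Hardy space, a best approximation of rank $n$ to a Hankel operator can always be chosen to be Hankel. We prove that this theorem of Adamyan, Arov and Krein remains true, up to a constant factor in the rank and in the error, for the finite or infinite matrices
$$
\left(\frac{a_{j+k}}{\beta_j\beta_k}\right)_{j,k},\qquad\text{where}\quad 1\le\frac{\beta_{j-1}\beta_{j+1}}{\beta_j^2}\le B .
$$
The constant depends only on $B$. This covers Hankel forms on the Bergman space of an arbitrary radial weight, Hankel forms on the Fock space, and ordinary Hankel and Toeplitz matrices of any finite size. Their singular values are therefore governed by a problem of rational approximation, whatever their rate of decay. For the Dirichlet type space induced by a doubling weight $v$, we show that such a theorem holds if and only if $(1-r)^{-2}\int_r^1v(s)\,ds$ is essentially decreasing.
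\end{abstract}

\maketitle

\section{Introduction and main results}

Let $m\in\N\cup\{\infty\}$, and let $\beta=(\beta_j)_{j=0}^m$ be a sequence of positive numbers. The space $H^2(\beta)$ is formed by the power series $f(z)=\sum_{j=0}^m\widehat f(j)z^j$ such that
$$
\|f\|_\beta^2=\sum_{j=0}^m|\widehat f(j)|^2\beta_j^2<\infty .
$$
For $m=\infty$, the choices $\beta_j=1$ and $\beta_j=\sqrt{j!}$ give the Hardy space $H^2$ and the Fock space. Every radial weight $v$, that is, every positive, integrable and radial function on the unit disc $\D$, produces two more spaces of this kind. They are the Bergman space $A^2_v$ and the Dirichlet type space $\Dv$, with
$$
\|f\|^2_{A^2_v}=\int_\D|f|^2v\,dA,\qquad \|f\|^2_{\Dv}=|f(0)|^2+\int_\D|f'|^2v\,dA ,
$$
where $dA$ is normalized area. We put $\widehat v(r)=\int_r^1v(s)\,ds$, and we write $v\in\DD$ if $\widehat v(r)\le C\,\widehat v(\frac{1+r}2)$ for $0\le r<1$.

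A sequence $a=(a_j)_{j=0}^{2m}$ defines a linear functional on polynomials by $\LL_a(z^j)=a_j$, and hence a \emph{Hankel form} $(f,h)\mapsto\LL_a(fh)$. The matrix of this form in the orthonormal basis $(z^j/\beta_j)$ is
$$
\Gamma_a=\left(\frac{a_{j+k}}{\beta_j\beta_k}\right)_{j,k=0}^m .
$$
When $\Gamma_a$ is bounded on $\ell^2$, we consider for $n\ge0$ the numbers
\begin{align*}
s_n(\Gamma_a)&=\inf\{\|\Gamma_a-R\|:\rank R\le n\},\\
\rho_n(\Gamma_a)&=\inf\{\|\Gamma_a-\Gamma_b\|:\rank\Gamma_b\le n\}.
\end{align*}
The $s_n$ are the singular values, and $\Gamma_a$ belongs to the Schatten class $S_p$ if they are $p$-summable. Clearly $s_n\le\rho_n$.

Our starting point is the work of Pel\'aez and Seco \cite{PS} on the generalized Hilbert operators, which are obtained by weighting the rows of the Hilbert matrix $(\frac1{j+k+1})$. They described when these operators belong to $S_p(\Dv)$, $p\ge1$, for $v\in\DD$ subject to two Muckenhoupt type conditions. See \cite{BDS,NPW,PP} for related results. For general Hankel forms, Schatten class criteria are known on the standard Bergman spaces \cite[Chapter~6]{Peller}, \cite{Semmes} and on the Fock space \cite{JPR}. Boundedness has been characterized on the Dirichlet space \cite{ARSW} and on Bergman spaces with weights in $\DD$ \cite{EP}. These results control a norm or a sum of powers of the singular values. They do not identify an individual singular value, and they do not distinguish between rates of decay that are faster than every power.

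On $H^2$, that finer information comes from the theorem of Adamyan, Arov and Krein \cite{AAK}, which states that $\rho_n=s_n$. Since Hankel matrices of finite rank have rational symbols, it turns each singular value into an error of rational approximation. Prokhorov \cite{Prokhorov} extended the theorem to Hardy spaces of multiply connected domains. Treil and Volberg \cite{TV} gave a version for pairs of spaces such that multiplication by $z$ is expansive on one and contractive on the other; see also \cite{ACP}. For forms on $H^2(\beta)\times H^2(\beta)$, their hypothesis forces $\beta$ to be constant.

In fact the exact statement fails as soon as $\beta_1^2<\beta_0\beta_2$, which happens in every $A^2_v$. Let $a_2$ be the only nonzero term of $a$. Then $\|\Gamma_ax\|>s_1\|x\|$ for every $x=(x_0,x_1,x_2,0,\dots)$ with $x_1\ne0$. So the $3\times3$ corner of a best approximation of rank one must have kernel $\{x_1=0\}$, and no corner of a matrix $\Gamma_b$ has this kernel.

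Our main result says that only constant factors are lost.

\begin{theorem}\label{th:main}
Let $m\in\N\cup\{\infty\}$ and $B\ge1$, and suppose that
\begin{equation}\label{eq:B}
1\le\frac{\beta_{j-1}\beta_{j+1}}{\beta_j^2}\le B,\qquad 0<j<m .
\end{equation}
There is a positive integer $C$, depending only on $B$, such that for every bounded $\Gamma_a$ and every $n\ge0$ there is a sequence $b$ with
$$
\rank\Gamma_b\le Cn\qquad\text{and}\qquad\|\Gamma_a-\Gamma_b\|\le C\,s_n(\Gamma_a).
$$
In particular, $s_{Cn}(\Gamma_a)\le\rho_{Cn}(\Gamma_a)\le C\,s_n(\Gamma_a)$.
\end{theorem}

Condition \eqref{eq:B} holds for $A^2_v$ with $B=\beta_0/\beta_1$, for \emph{every} radial weight $v$. Indeed, by the Cauchy--Schwarz inequality, $\beta_{j+1}/\beta_j$ increases, and it is at most $1$. The condition also holds for the Fock space, with $B=\sqrt2$. To our knowledge, Theorem~\ref{th:main} is new even for the unweighted Bergman space. We have not tried to make $C$ small, and we do not know whether it can be taken independent of $B$.

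For the classical spaces the theorem takes a concrete form. Given $\gamma>0$, fix an integer $k>\gamma$, and let $\Lambda_\gamma$ be the H\"older--Zygmund space of analytic functions on $\D$, with norm $\sum_{j<k}|F^{(j)}(0)|+\sup_{\D}(1-|z|)^{k-\gamma}|F^{(k)}(z)|$.

\begin{corollary}\label{co:rational}
Consider either of the following settings.
\begin{enumerate}
\item[\rm(i)] $\beta_j=(j+1)^{-\gamma/2}$, $X=\Lambda_\gamma$ and $F_a(z)=\sum a_jz^j$. The set $\mathcal R_n$ consists of the rational functions $p/q$ with $\deg p<n$, $\deg q\le n$ and no poles in $\overline\D$.
\item[\rm(ii)] $\beta_j=\sqrt{j!}$, $X$ is the space of entire functions with finite norm $\sup_{\C}|F(z)|e^{-|z|^2/4}$, and $F_a(z)=\sum a_jz^j/j!$. The set $\mathcal R_n$ consists of the sums $\sum p_i(z)e^{\lambda_iz}$, where the $p_i$ are polynomials and $\sum(1+\deg p_i)\le n$.
\end{enumerate}
Then there is a positive integer $C$ such that, for all $F_a\in X$ and $n\ge1$,
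$$
C^{-1}\dist_X(F_a,\mathcal R_{Cn})\le s_n(\Gamma_a)\le C\dist_X(F_a,\mathcal R_n).
$$
\end{corollary}

Setting (i) is that of the Bergman space with weight $(1-|z|)^{\gamma-1}$. In the Schatten norms, the constant in the error can be made as close to $1$ as we wish.

\begin{corollary}\label{co:schatten}
Assume \eqref{eq:B}, and let $0<p<\infty$ and $\tau>0$. There is $C=C(B,p,\tau)$ such that for every $\Gamma_a\in S_p$ and $n\ge1$ there is a sequence $b$ with
$$
\rank\Gamma_b\le Cn\qquad\text{and}\qquad\|\Gamma_a-\Gamma_b\|_{S_p}^p\le(1+\tau)\sum_{k\ge n}s_k(\Gamma_a)^p .
$$
\end{corollary}

The last sum is the least error that an arbitrary matrix of rank $n$ can achieve. For $\beta_j=1$ and $m<\infty$, Theorem~\ref{th:main} and Corollary~\ref{co:schatten} are statements about ordinary Hankel matrices, with constants independent of the size. Reversing the order of the columns gives the same statements for Toeplitz matrices. The closest results we know in this setting are those of \cite{KLMMS,KMS}. They concern positive semidefinite matrices, and their bounds on the rank grow with the size of the matrix and with the required accuracy.

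We also determine for which of the spaces $\Dv$, $v\in\DD$, a theorem of this type exists.

\begin{theorem}\label{th:dirichlet}
Let $v\in\DD$ and $\beta_j=\|z^j\|_{\Dv}$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a positive integer $C$ such that $\rho_{Cn}(\Gamma_a)\le Cs_n(\Gamma_a)$ for every bounded $\Gamma_a$ and every $n$;
\item[\rm(ii)] there is $C>0$ such that $\dfrac{\widehat v(t)}{(1-t)^2}\le C\dfrac{\widehat v(r)}{(1-r)^2}$ for $0\le r\le t<1$;
\item[\rm(iii)] there is a finite, positive and rotation invariant measure $\lambda$ on $\overline\D$ such that $\|f\|^2_{\Dv}\asymp\int|f|^2\,d\lambda$ for all polynomials $f$.
\end{enumerate}
\end{theorem}

For $v(z)=(1-|z|)^\alpha$ these conditions mean $\alpha\ge1$. In particular, they fail for the classical Dirichlet space.

To prove Theorem~\ref{th:main}, we look for a polynomial of degree $O(n)$ such that $\LL_a$ is small, in a weighted $L^1$ norm, on all its multiples. The Hahn--Banach theorem then gives $\Gamma_b$. In Section~2 we attach a regular weight to every polynomial $q$ of a given degree. In Section~3 we prove a weak factorization for these weights, which has a fixed number of terms and depends \emph{continuously} on the data. In Section~4 the Borsuk--Ulam theorem selects the right $q$. Theorem~\ref{th:dirichlet} is proved in Section~5.

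Several ingredients come from earlier work. The use of the Borsuk--Ulam theorem to estimate widths of classes of analytic functions follows Fisher and Micchelli \cite{FM}. The reduction of a radial weight to a sequence of circles is in the spirit of Lusky \cite{Lusky}, and the constrained energy problem is that of Rakhmanov \cite{Rakhmanov}. Cutting the spectrum into smooth pieces is modelled on Rochberg's treatment of the Paley--Wiener space \cite{Rochberg}.

We write $\PP_k$ for the polynomials of degree at most $k$. The notation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$. In Sections~2 and~3 the implied constants are absolute.

\section{Weights and potentials}

In Sections~2 and~3, $m$ is finite and \eqref{eq:B} holds. We use a large parameter $L$, which will be fixed in terms of $B$ at the end of Section~3, and we put
$$
g=(4+5\log B)\sqrt L,\qquad\ep=e^{-L},\qquad M=\lceil4/\ep\rceil .
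$$
From the start we assume that $L\ge200g$. We also fix an integer $N\ge1$ with $MN\le m$.

\subsection{Some results on weights}
We first replace the norm of $H^2(\beta)$ by a sum of integrals over well separated circles.

\begin{lemma}\label{le:circles}
There are real numbers $d_1,\dots,d_J>0$ with sum $m$, radii $r_1<\dots<r_J$ and $c_0\in\R$ with the following properties. Let $\sigma_k$ be normalized arc length on $\T_k=\{|z|=r_k\}$, and put
$$
g_k=\log\frac{r_{k+1}}{r_k},\qquad\varphi(z)=c_0+\sum_{k=1}^Jd_k\log^+\frac{|z|}{r_k}.
$$
Then
\begin{equation}\label{eq:sep}
\min\{d_k,d_{k+1}\}\,g_k\ge L\quad\text{and}\quad g_k\le g,\qquad1\le k<J,
\end{equation}
and
\begin{equation}\label{eq:norms}
\|f\|_\beta^2\le\sum_{k=1}^J\int|f|^2e^{-2\varphi}\,d\sigma_k\lesssim e^{4L}\|f\|_\beta^2,\qquad f\in\PP_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the piecewise linear function on $[0,m]$ with $\phi(j)=\log\beta_j$. It is convex, and its slope jumps by at most $\kappa=\log B$ at each integer. Call \emph{sag} of an interval the maximum of the difference between the chord of $\phi$ and $\phi$ on that interval. If $[x,y]$ has length $d$, sag $s$ and chord of slope $t$, then convexity gives
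\begin{equation}\label{eq:sag}
\phi'(y-)-t\ge s/d,\qquad t-\phi'(x+)\ge s/d .
\end{equation}

Starting from $0$, cut off consecutive intervals of sag exactly $L$ for as long as the remainder has sag greater than $L$. Each of them has an integer in its interior, so the process ends. We get points $0=m_0<\dots<m_J=m$. Let $d_k=m_k-m_{k-1}$, let $t_k$ be the slope of the $k$th chord, and put $r_k=e^{t_k}$. If $J>1$ and $d_Jg_{J-1}<L$, merge the last two intervals and relabel. The merged interval has sag between $L$ and $2L$. Now all sags are at most $2L$, and the first inequality in \eqref{eq:sep} follows from \eqref{eq:sag} and the merging rule.

For each of our intervals $[x,y]$ we have $\phi'(y-)-t\le(2+2\kappa)\sqrt L$. This is clear from the bound on the jumps if $d\le\sqrt L$. Otherwise, with $h=\sqrt L$,
$$
\phi'(y-)\le\frac{\phi(y)-\phi(y-h)}h+\kappa(h+1)\le t+\frac{2L}h+\kappa(h+1).
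$$
The same estimate holds for $t-\phi'(x+)$. Adding a possible jump at $m_k$, we get $g_k\le g$.

Take $c_0=-\phi(0)$. Then $\theta_k=jt_k-\varphi(r_k)$ is the value at $j$ of the line that contains the $k$th chord, and $\theta_{k+1}-\theta_k=(j-m_k)g_k$. If $j\in[m_{l-1},m_l]$, then $\phi(j)\le\theta_l\le\phi(j)+2L$. Moreover, $\theta_k$ decreases as $k$ moves away from $l$, by at least $L$ at each step after the first. Hence $\beta_j^2\le\sum_ke^{2\theta_k}\lesssim e^{4L}\beta_j^2$. Since the monomials are orthogonal for both norms, this is \eqref{eq:norms}.
\end{proof}

Observe that $d_k\ge200$ for all $k$. This follows from \eqref{eq:sep} if $J>1$, and from $d_1=m\ge M$ if $J=1$. Let $\Sigma=\bigcup_k\T_k$. For a continuous real function $\psi$ on $\Sigma$ and $p=1,2$, put
$$
\|F\|_{p,\psi}=\Big(\sum_{k=1}^J\int|F|^pe^{-2\psi}\,d\sigma_k\Big)^{1/p},
$$
so that $\|fh\|_{1,\psi}\le\|f\|_{2,\psi}\|h\|_{2,\psi}$.

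\subsection{The weight attached to a polynomial}
Let $\Delta$ denote the Laplacian divided by $2\pi$, and let $U^\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta)$. Then $\Delta U^\nu=\nu$, and $\Delta\varphi$ is the measure $\mu=\sum_kd_k\sigma_k$, of mass $m$. The set
$$
\mathcal M=\{\nu:\ 0\le\nu\le\ep\mu,\ \nu(\Sigma)=N\}
$$
is nonempty, convex and compact in the weak$^*$ topology of $L^\infty(\mu)$. Since the densities are bounded, each $U^\nu$ is continuous on $\C$, and $\nu\mapsto U^\nu$ is continuous from $\mathcal M$ into $C(\Sigma)$. We call \emph{admissible} the functions
$$
\psi=\varphi-U^\nu-c,\qquad(\nu,c)\in\mathcal M\times\R,
$$
and we give them the topology of $\mathcal M\times\R$.

\begin{lemma}\label{le:balayage}
To each $q\in\PP_N\setminus\{0\}$ we can assign an admissible function $\psi_q=\varphi-U^\nu-c$, depending continuously on $q$, so that $\psi_{-q}=\psi_q$ and
\begin{enumerate}
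\item[\rm(i)] $\log|q|\le U^\nu+c$ on $\C$;
\item[\rm(ii)] $\nu=\ep\mu$ on the set where the inequality in {\rm(i)} is strict.
\end{enumerate}
In particular, $\|qf\|_{2,\varphi}\le\|f\|_{2,\psi_q}$ for every polynomial $f$.
\end{lemma}

\begin{proof}
Consider on $\mathcal M$ the functional
$$
\mathcal E_q(\nu)=-\int U^\nu\,d\nu+2\int\log|q|\,d\nu .
$$
It is jointly continuous in $(q,\nu)$, because $q\mapsto\log|q|$ is continuous from $\PP_N\setminus\{0\}$ into $L^1(\mu)$. It is strictly convex in $\nu$, because a nonzero signed measure on $\Sigma$ with bounded density and total mass zero has positive logarithmic energy \cite[Lemma~I.1.8]{ST}. So it has a unique minimizer $\nu$, which depends continuously on $q$.

Put $F=\log|q|-U^\nu$. The derivative of $\mathcal E_q$ at $\nu$ in a direction $\nu'$ is $2\int F\,d\nu'$. Suppose that $F(z_1)>F(z_2)$ for some $z_1\in\supp\nu$ and $z_2\in\supp(\ep\mu-\nu)$. Moving a little mass from near $z_1$ to near $z_2$ would then lower $\mathcal E_q$. Therefore, with $c=\max_{\supp\nu}F$, we have $F\ge c$ on $\supp(\ep\mu-\nu)$. Off $\supp\nu$ the function $F$ is subharmonic, and it is bounded above near infinity. By the maximum principle, $F\le c$ on $\C$. This proves (i) and (ii). Finally, $e^c=\max_\Sigma|q|e^{-U^\nu}$ is continuous in $q$, and the construction only involves $|q|$.
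\end{proof}

\subsection{A division inequality}
Multiplication by $q^2$ is a contraction from the norm $\|\cdot\|_{1,\psi_q}$ to the norm $\|\cdot\|_{1,\varphi}$. The next lemma reverses this estimate on the multiples of $q^M$.

\begin{lemma}\label{le:division}
Let $q\in\PP_N\setminus\{0\}$ and $G=q^MG_1$, where $G_1\in\PP_{2m-MN}$. Then
$$
\|G/q^2\|_{1,\psi_q}\le4\|G\|_{1,\varphi}.
$$
\end{lemma}

\begin{proof}
Put $\chi=U^\nu+c$ and $u=M\chi-2\varphi$, and consider
$$
w=|G_1|e^{u},\qquad w_0=|G|e^{-2\varphi}.
$$
The function $w$ is continuous, and a count of degrees shows that it is bounded on $\C$. By Lemma~\ref{le:balayage}(i), $|G/q^2|e^{-2\psi_q}\le w$.

We have $\Delta w\ge w\Delta u$ in the sense of distributions. Indeed, if $u$ is smooth and $|G_1|$ is replaced by $(|G_1|^2+\delta)^{1/2}$, this follows from $\Delta w\ge w\Delta\log w$. The general case is obtained by letting $\delta\to0$ and mollifying $u$, which is continuous and whose Laplacian is the finite measure $M\nu-2\mu$. Where $\log|q|<\chi$, Lemma~\ref{le:balayage}(ii) gives $\Delta u\ge2\mu$. Elsewhere $w=w_0$ and $\Delta u\ge-2\mu$. In both cases,
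\begin{equation}\label{eq:lap}
\Delta w\ge(2w-4w_0)\mu .
\end{equation}

Let $V(t)$ be the mean of $w$ on $|z|=e^t$. Put $t_k=\log r_k$, $V_k=V(t_k)$, $W_k=\int w_0\,d\sigma_k$ and $V_0=V_{J+1}=0$. By \eqref{eq:lap}, $V$ is convex on each interval complementary to the $t_k$, and
$$
V'(t_k+)-V'(t_k-)\ge d_k(2V_k-4W_k).
$$
For $k<J$, convexity and \eqref{eq:sep} give $V'(t_k+)\le V_{k+1}/g_k\le d_kV_{k+1}/L$. Since $V$ is bounded, $V'(t_J+)\le0$. In the same way, $-V'(t_k-)\le d_kV_{k-1}/L$ for every $k$. Hence
$$
2V_k-4W_k\le(V_{k-1}+V_{k+1})/L .
$$
Summing over $k$ gives $\sum V_k\le4\sum W_k$, which proves the lemma.
\end{proof}

\section{A continuous weak factorization}

Put $m'=m-N$. The aim of this section is the following result.

\begin{proposition}\label{pr:factor}
If $L=L(B)$ is large enough, there is $C_1=C_1(B)$ with the following property. To each admissible $\psi$ and each $H\in\PP_{2m'}$ we can assign $f_1,\dots,f_{32},h_1,\dots,h_{32}\in\PP_{m'}$, depending continuously on $(\psi,H)$, such that
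$$
\Big\|H-\sum_{\alpha=1}^{32}f_\alpha h_\alpha\Big\|_{1,\psi}\le\frac12\|H\|_{1,\psi},\qquad\sum_{\alpha=1}^{32}\|f_\alpha\|_{2,\psi}\|h_\alpha\|_{2,\psi}\le C_1\|H\|_{1,\psi}.
$$
\end{proposition}

\subsection{Two lemmas on the circle}
The multiplier with symbol $u(j)$ multiplies the coefficient of $z^j$ by $u(j)$. It acts on Laurent series and on $L^2$ of any circle centred at $0$. We write $\spec F$ for the set of indices of the nonzero coefficients of $F$. Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[1,\infty)$.

\begin{lemma}\label{le:mult}
Let $x\in\R$, $w>0$ and $p\in\{1,2\}$.
\begin{enumerate}
\item[\rm(i)] If $u$ is smooth on $\R$, the multiplier with symbol $u((j-x)/w)$ has norm $\lesssim\|u\|_{L^1(\R)}+\|u''\|_{L^1(\R)}$ on $L^p$.
\item[\rm(ii)] Let $T$ have symbol $\eta((j-x)/w)$, and let $\xi$ be a function on the circle with Lipschitz constant $\kappa$ with respect to the angle. Then
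$$
\|T(\xi F)-\xi TF\|_p\lesssim\frac\kappa w\|F\|_p,\qquad F\in L^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $u$ is the Fourier transform of a function whose $L^1$ norm obeys the stated bound. The multiplier is an integral of rotations against that function, up to unimodular factors.

For (ii), work on the unit circle and put $u_l=\eta(\frac{l-x}w)-\eta(\frac{l-1-x}w)$. Then $T$ is the finite sum $\sum_lu_l\Pi_l$, where $\Pi_l$ is the projection onto the frequencies $j\ge l$. So the commutator is the integral operator with kernel
$$
\frac{\xi(\zeta)-\xi(z)}{1-z\bar\zeta}\,K(z\bar\zeta),\qquad K(z)=\sum_lu_lz^l .
$$
The quotient is $O(\kappa)$. Since $u_l=w^{-1}\int_0^1\eta'(\frac{l-s-x}w)\,ds$, part (i) gives $\|K\|_1\lesssim1/w$, and (ii) follows.
\end{proof}

\begin{lemma}\label{le:FR}
For each $n\ge0$ there are continuous maps $P\mapsto u_s$ and $P\mapsto w_s$, $0\le s\le3$, from $\PP_{2n}$ to $\PP_n$, such that, with norms on the unit circle,
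$$
P=\sum_{s=0}^3u_sw_s,\qquad\|u_s\|_2^2+\|w_s\|_2^2\lesssim\|P\|_1 .
$$
\end{lemma}

\begin{proof}
Let $K_n$ be the Fej\'er kernel of degree $n$. Its explicit formula gives
$$
\Phi(\vartheta):=K_n(\vartheta)+K_n\Big(\vartheta+\frac\pi{n+1}\Big)\ge\frac{4(n+1)}{(\pi+(n+1)|\vartheta|)^2},\qquad|\vartheta|\le\pi .
$$
Hence $|2K_{2n+1}-K_n|\le C\Phi$ for an absolute constant $C$. Convolution with $2K_{2n+1}-K_n$ reproduces $T=z^{-n}P$, so $T^\sharp=C\,\Phi*|T|\ge|T|$. The functions $T_s=T^\sharp+\re(\ii^sT)$ are nonnegative trigonometric polynomials of degree at most $n$. They satisfy $\|T_s\|_1\lesssim\|P\|_1$ and $T=\frac12\sum_s\ii^{-s}T_s$.

By the Fej\'er--Riesz theorem, $T_s=|u_s|^2$ for a unique $u_s\in\PP_n$ which either vanishes identically, or has no zeros in $\D$ and is positive at $0$. Uniqueness and Hurwitz's theorem show that $u_s$ depends continuously on $T_s$. Take $w_s(z)=\frac12\ii^{-s}z^n\overline{u_s(1/\bar z)}$.
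\end{proof}

\subsection{Reduction to a radial weight on each annulus}
Fix an admissible $\psi=\varphi-U^\nu-c$. Let $A_0,\dots,A_J$ be the components of $\C\setminus\Sigma$, ordered so that $\T_k$ separates $A_{k-1}$ from $A_k$. We call all of them annuli. Put
$$
\delta_k=d_k-\nu(\T_k),\qquad x_l=\delta_1+\dots+\delta_l,\qquad\delta_0=\delta_{J+1}=0,
$$
so that $x_0=0$ and $x_J=m'$. For $1\le k\le J$ and $0<l<J$ we have
\begin{equation}\label{eq:delta}
0.99\,d_k\le\delta_k\le d_k,\qquad\delta_k\ge100,\qquad\min\{\delta_l,\delta_{l+1}\}\,g_l\ge L/2\ge100 .
\end{equation}

The measure $\nu_k=\nu|_{\T_k}-\nu(\T_k)\sigma_k$ has total mass zero, and its density with respect to $\sigma_k$ is at most $\ep d_k$ in modulus. The function $\psi_0=\psi+\sum_kU^{\nu_k}$ is radial, and $\psi_0(r_{l+1})-\psi_0(r_l)=x_lg_l$. For $z\in\overline{A_l}$ define
$$
E_l(z)=\exp\Big(-\sum_{k\le l}\int\log\Big(1-\frac\zeta z\Big)d\nu_k(\zeta)-\sum_{k>l}\int\log\Big(1-\frac z\zeta\Big)d\nu_k(\zeta)\Big).
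$$
This function is continuous on $\overline{A_l}$ and analytic in $A_l$, including the point $\infty$ if $l=J$, and $|E_l|=e^{\psi-\psi_0}$. The numbers $x_l$, and the functions $E_l$ in the uniform norm, depend continuously on $\psi$.

On $\T_k$ the quotient $\xi_k=E_{k-1}/E_k$ is unimodular. Its argument at $z$ is $\int(\pi-\arg(z/\zeta))\,d\nu_k(\zeta)$, where $\arg(z/\zeta)\in(0,2\pi)$. The angular derivative of this integral is the density of $\nu_k$. Therefore
\begin{equation}\label{eq:lip}
\xi_k\ \text{has Lipschitz constant at most }\ep d_k .
\end{equation}

For $p=1,2$, write
$$
[F]_{p,k}=\Big(e^{-2\psi_0(r_k)}\int|F|^p\,d\sigma_k\Big)^{1/p}.
$$
Integral means of analytic functions are monotone. So, for $0<l<J$ and $y\in\R$,
\begin{equation}\label{eq:decay}
\begin{aligned}
[F]_{p,l+1}&\le e^{-yg_l}[F]_{p,l}&&\text{if }\spec F\subset(-\infty,\tfrac2px_l-y],\\
[F]_{p,l}&\le e^{-yg_l}[F]_{p,l+1}&&\text{if }\spec F\subset[\tfrac2px_l+y,\infty).
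\end{aligned}
\end{equation}

\subsection{Approximation by polynomials}
Let $\mathcal Y$ be the Hilbert space of tuples $Y=(Y_0,\dots,Y_J)$ such that $Y_l$ is a Laurent series in $A_l$, $\spec Y_0\subset[0,\infty)$, $\spec Y_J\subset(-\infty,m']$, and
$$
\|Y\|^2=\sum_{k=1}^J\big([Y_{k-1}]_{2,k}^2+[Y_k]_{2,k}^2\big)<\infty .
$$
Define two functions on $\Sigma$ by
$$
SY=E_{k-1}Y_{k-1}+E_kY_k,\qquad DY=\xi_kY_{k-1}-Y_k\qquad\text{on }\T_k .
$$
Note that $\|SY\|_{2,\psi}\le\sqrt2\,\|Y\|$. If $DY=0$, then the functions $E_lY_l$ have matching boundary values. They therefore have the same Laurent series, and this series is an element of $\PP_{m'}$.

\begin{lemma}\label{le:glue}
Let $L$ be large, and let $U\in\mathcal Y$ satisfy
\begin{equation}\label{eq:window}
\spec U_l\subset[x_l-0.7\,\delta_l,\ x_l+0.7\,\delta_{l+1}],\qquad0\le l\le J .
\end{equation}
Then there is $f\in\PP_{m'}$ with $\|f-SU\|_{2,\psi}\lesssim e^{-L/20}\|U\|$.
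\end{lemma}

\begin{proof}
For $\theta\in\{0.2,0.5,0.8\}$, let $Q_k^\theta$ be the multiplier with symbol
$$
\eta\big(10(j-x_{k-1}-\theta\delta_k)/\delta_k\big).
$$
If $F\in L^2(\sigma_k)$, then $\spec Q_k^\theta F\subset[x_{k-1}+0.1\delta_k,\infty)$, so $Q_k^\theta F$ extends analytically to $A_{k-1}$. By \eqref{eq:delta} and \eqref{eq:decay}, its norm on the other boundary circle of $A_{k-1}$, if there is one, is at most $e^{-L/20}[F]_{2,k}$. In the same way, $(1-Q_k^\theta)F$ has spectrum in $(-\infty,x_k-0.1\delta_k]$ and extends to $A_k$ with the same decay. By Lemma~\ref{le:mult}(ii) and \eqref{eq:lip}, the commutators of $Q_k^\theta$ with $\xi_k$ and $\bar\xi_k$ have norm $\lesssim\ep$. In the formulas below, terms involving $Q_0^\theta$ or $Q_{J+1}^\theta$ are omitted.

We first solve the equation $DY=F$. Given functions $F_k\in L^2(\sigma_k)$, put
$$
Y_l=Q_{l+1}^{0.5}(\bar\xi_{l+1}F_{l+1})-(1-Q_l^{0.5})F_l .
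$$
Then $\|Y\|\lesssim\|F\|_{2,\psi_0}$. On $\T_k$, the function $DY$ equals
$$
F_k+\xi_kQ_k^{0.5}(\bar\xi_kF_k)-Q_k^{0.5}F_k,
$$
plus the decaying extensions that come from $F_{k\pm1}$. Hence $\|DY-F\|_{2,\psi_0}\lesssim e^{-L/20}\|F\|_{2,\psi_0}$. For large $L$ we can iterate, and we obtain an exact solution of $DY=F$ with $\|Y\|\lesssim\|F\|_{2,\psi_0}$.

Now let $U$ be as in the statement, and put
$$
Y_l=U_l+Q_{l+1}^{0.2}(\bar\xi_{l+1}U_{l+1})+(1-Q_l^{0.8})(\xi_lU_{l-1}).
$$
By \eqref{eq:window}, $Q_k^{0.2}U_k=U_k$ and $Q_k^{0.8}U_{k-1}=0$. So on $\T_k$,
$$
Y_{k-1}=U_{k-1}+\bar\xi_kU_k+\text{error},\qquad Y_k=\xi_kU_{k-1}+U_k+\text{error},
$$
where the errors are commutators and decaying extensions, of total norm $\lesssim e^{-L/20}\|U\|$ over all the circles. Up to errors of this size, both $E_{k-1}Y_{k-1}$ and $E_kY_k$ equal $SU$, and $DY$ vanishes. Choose $Y'$ with $DY'=DY$ and $\|Y'\|\lesssim e^{-L/20}\|U\|$. The polynomial $f=E_l(Y_l-Y_l')$ has the required property.
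\end{proof}

\subsection{Proof of Proposition~\ref{pr:factor}}
Put $F_l=H/E_l^2$ on $A_l$, and let
$$
I_k=\int|H|e^{-2\psi}\,d\sigma_k=[F_{k-1}]_{1,k}=[F_k]_{1,k},\qquad I_0=I_{J+1}=0 .
$$
We use the convention $1/g_0=1/g_J=0$.

\medskip
\noindent\emph{Step 1: splitting $H$.} For $0<l<J$, let $F_l^\uparrow$ be the result of applying to $F_l$ the multiplier with symbol $\eta(g_l(j-2x_l))$, and let $F_l^\downarrow=F_l-F_l^\uparrow$. Put also $F_0^\uparrow=F_0$, $F_J^\downarrow=F_J$ and $F_0^\downarrow=F_J^\uparrow=0$. Then, for every $l$,
$$
\spec F_l^\uparrow\subset[2x_l-1/g_l,\infty),\qquad\spec F_l^\downarrow\subset(-\infty,2x_l+1/g_l].
$$
For $0<l<J$, the function $\zeta\mapsto e^{-2\psi_0(r_{l+1})}F_l^\downarrow(r_{l+1}\zeta)$ is obtained from $\zeta\mapsto e^{-2\psi_0(r_l)}F_l(r_l\zeta)$ by the multiplier with symbol $u(g_l(j-2x_l))$, where $u(y)=e^y(1-\eta(y))$. So Lemma~\ref{le:mult}(i) gives $[F_l^\downarrow]_{1,l+1}\lesssim I_l$. Using $u(y)=e^{-y}\eta(y)$, we get likewise $[F_l^\uparrow]_{1,l}\lesssim I_{l+1}$. Taking differences, we conclude that for all $l$ and every boundary circle $\T_k$ of $A_l$,
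\begin{equation}\label{eq:updown}
[F_l^\uparrow]_{1,k}+[F_l^\downarrow]_{1,k}\lesssim I_l+I_{l+1}.
\end{equation}

Let $T_k$ be the multiplier with symbol $\eta(10(j-x_{k-1}-x_k)/\delta_k)$. Define the Laurent polynomials
$$
P_k^-=(1-T_k)F_{k-1}^\uparrow,\qquad P_k^+=T_kF_k^\downarrow,\qquad1\le k\le J,
$$
and put $P_0^+=P_{J+1}^-=0$. Their coefficients depend continuously on $(\psi,H)$, and
\begin{equation}\label{eq:specP}
\begin{aligned}
\spec P_k^-&\subset[2x_{k-1}-1/g_{k-1},\ 2x_{k-1}+1.1\,\delta_k],\\
\spec P_k^+&\subset[2x_k-1.1\,\delta_k,\ 2x_k+1/g_k].
\end{aligned}
\end{equation}
By \eqref{eq:delta}, on the spectrum of $F_{k-1}^\uparrow$ we may replace $1-\eta(y)$ in the symbol of $1-T_k$ by the compactly supported function $(1-\eta(y))\eta(y+20)$. The same argument applies to $T_kF_k^\downarrow$. Thus Lemma~\ref{le:mult}(i) and \eqref{eq:updown} yield
\begin{equation}\label{eq:normP}
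[P_k^-]_{1,k}\lesssim I_{k-1}+I_k,\qquad[P_k^+]_{1,k}\lesssim I_k+I_{k+1}.
\end{equation}

Put $P_l=P_l^++P_{l+1}^-$, and define $\widetilde H=E_{k-1}^2P_{k-1}+E_k^2P_k$ on $\T_k$. We claim that
\begin{equation}\label{eq:Htilde}
\|H-\widetilde H\|_{1,\psi}\lesssim e^{-L/20}\|H\|_{1,\psi}.
\end{equation}
Since $T_kF_{k-1}^\downarrow=0$ and $T_kF_k^\uparrow=F_k^\uparrow$, we have
\begin{align*}
P_{k-1}&=(1-T_k)F_{k-1}-(F_{k-1}^\downarrow-P_{k-1}^+),\\
P_k&=T_kF_k-(F_k^\uparrow-P_{k+1}^-).
\end{align*}
The term $F_{k-1}^\downarrow-P_{k-1}^+$ vanishes if $k=1$. Otherwise it equals $(1-T_{k-1})F_{k-1}^\downarrow$, whose spectrum lies in $(-\infty,2x_{k-1}-0.9\delta_{k-1}]$. By \eqref{eq:decay}, \eqref{eq:updown} and \eqref{eq:normP}, its $[\cdot]_{1,k}$ norm is $\lesssim e^{-L/20}(I_{k-1}+I_k)$. Similarly, that of $F_k^\uparrow-P_{k+1}^-$ is $\lesssim e^{-L/20}(I_k+I_{k+1})$. As $F_k=\xi_k^2F_{k-1}$ on $\T_k$, the other two terms contribute
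$$
E_{k-1}^2(1-T_k)F_{k-1}+E_k^2T_kF_k=H+E_k^2\big(T_k(\xi_k^2F_{k-1})-\xi_k^2T_kF_{k-1}\big).
$$
By Lemma~\ref{le:mult}(ii) and \eqref{eq:lip}, the commutator has $[\cdot]_{1,k}$ norm $\lesssim\ep I_k$. Summing over $k$ proves \eqref{eq:Htilde}.

\medskip
\noindent\emph{Step 2: factoring the pieces.} We have to place each spectrum in an interval with even endpoints. A partition of unity lets us do so continuously. Put $n_k=\lfloor0.65\,d_k\rfloor$, which does not depend on $\psi$, and
$$
y_1=0,\qquad y_k=x_{k-1}-\frac1{2g_{k-1}}-1\quad(k>1).
$$
The numbers $\tau_{k,i}=\max\{0,1-|i-y_k|\}$, $i\in\mathbb Z$, have sum $1$. If $\tau_{k,i}>0$, then \eqref{eq:delta} and \eqref{eq:specP} show that $\spec P_k^-\subset[2i,2i+2n_k]$. Apply Lemma~\ref{le:FR}, rescaled to $\T_k$, to $\tau_{k,i}z^{-2i}P_k^-\in\PP_{2n_k}$, and multiply all the factors by $z^i$. This writes $\tau_{k,i}P_k^-$ as a sum of four products $uw$, indexed by $s$, where
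$$
\spec u\cup\spec w\subset[i,i+n_k],\qquad[u]_{2,k}^2+[w]_{2,k}^2\lesssim\tau_{k,i}[P_k^-]_{1,k}.
$$
We assign these pairs $(u,w)$ to the annulus $A_l$ with $l=k-1$. By \eqref{eq:delta}, the interval $[i,i+n_k]$ is contained in the interval in \eqref{eq:window}. If $k>1$, then $i\ge x_l-1/(2g_l)-2$. So, by \eqref{eq:decay}, the norms of $u$ and $w$ on $\T_{k-1}$ are at most $e^{2g+1}$ times their norms on $\T_k$.

We treat $P_k^+$ symmetrically. We use the intervals $[i-n_k,i]$, we replace $y_k$ by $x_k+1/(2g_k)+1$ if $k<J$ and by the integer $m'$ if $k=J$, and we assign the resulting pairs to $A_l$ with $l=k$.

Sort all the pairs by the sign $\pm$, the index $s$, the parity of $i$ and the parity of $l$. This gives $32$ classes. Within a class each annulus receives at most one pair, and two adjacent annuli never both receive one. Filling the empty places with zeros, the class $\alpha$ defines tuples $U^\alpha,W^\alpha\in\mathcal Y$ which satisfy \eqref{eq:window}. On each circle at most one of the two adjacent annuli contributes to $SU^\alpha$ and $SW^\alpha$. Therefore
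\begin{equation}\label{eq:UW}
\sum_{\alpha=1}^{32}SU^\alpha\,SW^\alpha=\widetilde H,\qquad\|U^\alpha\|^2+\|W^\alpha\|^2\lesssim e^{4g}\|H\|_{1,\psi},
\end{equation}
where the estimate comes from \eqref{eq:normP}. A pair tends to zero when its coefficient $\tau_{k,i}$ does. Hence $SU^\alpha,SW^\alpha\in C(\Sigma)$ depend continuously on $(\psi,H)$.

\medskip
\noindent\emph{Step 3: conclusion.} Let $f_\alpha$ and $h_\alpha$ be the orthogonal projections of $SU^\alpha$ and $SW^\alpha$ onto $\PP_{m'}$ for the norm $\|\cdot\|_{2,\psi}$. They depend continuously on $(\psi,H)$. By \eqref{eq:UW},
$$
\sum_\alpha\|f_\alpha\|_{2,\psi}\|h_\alpha\|_{2,\psi}\lesssim e^{4g}\|H\|_{1,\psi}.
$$
Lemma~\ref{le:glue} and the Cauchy--Schwarz inequality give
$$
\|f_\alpha h_\alpha-SU^\alpha SW^\alpha\|_{1,\psi}\lesssim e^{-L/20}\|U^\alpha\|\,\|W^\alpha\|.
$$
Together with \eqref{eq:Htilde} and \eqref{eq:UW}, this shows that
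$$
\Big\|H-\sum_\alpha f_\alpha h_\alpha\Big\|_{1,\psi}\lesssim e^{4g-L/20}\|H\|_{1,\psi}.
$$
The implied constant is absolute and $g=(4+5\log B)\sqrt L$. So we can fix $L=L(B)$ for which the right-hand side, with its constant, is at most $\frac12\|H\|_{1,\psi}$.\hfill$\Box$

\section{Proof of Theorem~\ref{th:main}}

The numbers $L$, $\ep$, $M$ and $C_1$ are now fixed, and they depend only on $B$.

\subsection{Finite matrices}
Let $m<\infty$. If $n=0$, take $b=0$. Otherwise put $N=32n$. If $MN>m$, take $b=a$. We may therefore assume that $MN\le m$, so that Sections~2 and~3 apply.

Write $s=s_n(\Gamma_a)$ and $\LL=\LL_a$. Choose a best approximation to $\Gamma_a$ of rank at most $n$, and consider its kernel. By \eqref{eq:norms}, we obtain a linear map $\pi:\PP_m\to\C^n$ such that
\begin{equation}\label{eq:kernel}
|\LL(fh)|\le s\,\|f\|_{2,\varphi}\|h\|_{2,\varphi},\qquad f\in\ker\pi,\quad h\in\PP_m .
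\end{equation}
Let $\mathbb S$ be the unit sphere of $\PP_N$ for some Euclidean norm. Its real dimension is $2N+1$. For $q\in\mathbb S$, put
$$
\Theta(q)=\sup\{|\LL(q^2H)|:\ H\in\PP_{2m'},\ \|H\|_{1,\psi_q}\le1\}.
$$
This function is continuous and even. We claim that
\begin{equation}\label{eq:claim}
\Theta(q)\le4C_1s\qquad\text{for some }q\in\mathbb S .
\end{equation}

We may assume that $\Theta$ never vanishes. Then the set
$$
\{H\in\PP_{2m'}:\ \|H\|_{1,\psi_q}<1,\ \re\LL(q^2H)>\tfrac34\Theta(q)\}
$$
is nonempty and convex, and it is the same for $q$ and $-q$. Each of its elements also belongs to the sets attached to all nearby $q$. A partition of unity on $\mathbb S$ therefore gives a continuous selection $q\mapsto H_q$. Replacing $H_q$ by $\frac12(H_q+H_{-q})$, we may assume that it is even.

Let $f_\alpha(q)$ and $h_\alpha(q)$ be the polynomials that Proposition~\ref{pr:factor} assigns to $(\psi_q,H_q)$. They are continuous and even in $q$. Hence
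$$
q\mapsto\big(\pi(qf_\alpha(q))\big)_{\alpha=1}^{32}
$$
is a continuous odd map from $\mathbb S$ to $\C^{32n}=\R^{2N}$. By the Borsuk--Ulam theorem, it vanishes at some $q$. For this $q$ we can apply \eqref{eq:kernel} to each pair $qf_\alpha$, $qh_\alpha$. Using also Lemma~\ref{le:balayage} and Proposition~\ref{pr:factor}, we get
\begin{align*}
\tfrac34\Theta(q)\le|\LL(q^2H_q)|&\le\sum_\alpha|\LL(qf_\alpha\cdot qh_\alpha)|+\Theta(q)\Big\|H_q-\sum_\alpha f_\alpha h_\alpha\Big\|_{1,\psi_q}\\
&\le C_1s+\tfrac12\Theta(q).
\end{align*}
This proves \eqref{eq:claim}.

For $G\in q^M\PP_{2m-MN}$ we have $G/q^2\in\PP_{2m'}$. So \eqref{eq:claim} and Lemma~\ref{le:division} give
$$
|\LL(G)|\le16\,C_1s\,\|G\|_{1,\varphi},\qquad G\in q^M\PP_{2m-MN}.
$$
By the Hahn--Banach theorem, there is a functional $\LL_0$ that satisfies this bound on all of $\PP_{2m}$ and agrees with $\LL$ on $q^M\PP_{2m-MN}$. Define $b$ by $\LL_b=\LL-\LL_0$. Then $\LL_b(fh)=0$ for all $h\in\PP_m$ and all $f$ in $q^M\PP_{m-MN}$, a subspace of $\PP_m$ of codimension $MN$. Thus $\rank\Gamma_b\le32Mn$. Finally, for $f,h\in\PP_m$,
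$$
|\LL_0(fh)|\le16\,C_1s\,\|f\|_{2,\varphi}\|h\|_{2,\varphi}\le C(B)\,s\,\|f\|_\beta\|h\|_\beta
$$
by \eqref{eq:norms}. This means that $\|\Gamma_a-\Gamma_b\|\le C(B)\,s$.

\subsection{Infinite matrices}
Let $\Gamma_a$ be infinite and bounded, and let $\Gamma_a^{(m)}$ be its section of size $m+1$. Then $s_n(\Gamma_a^{(m)})\le s_n(\Gamma_a)$. The finite case gives sequences $b^{(m)}$ with
$$
\rank\Gamma_{b^{(m)}}\le Cn,\qquad\|\Gamma_a^{(m)}-\Gamma_{b^{(m)}}\|\le Cs_n(\Gamma_a),
$$
where $C$ does not depend on $m$. For each $j$, the numbers $b_j^{(m)}$ are bounded as $m\to\infty$. So a subsequence converges termwise to a sequence $b$. All minors of $\Gamma_b$ of order $Cn+1$ vanish, and every finite section of $\Gamma_a-\Gamma_b$ has norm at most $Cs_n(\Gamma_a)$. This completes the proof.\hfill$\Box$

\subsection{Proof of Corollary~\ref{co:rational}}
We use the known description of the bounded forms, for which we refer to \cite[Section~6.8]{Peller} in setting (i) and to \cite{JPR} in setting (ii).

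\begin{lettertheorem}\label{th:A}
In both settings of Corollary~\ref{co:rational}, $\Gamma_a$ is bounded if and only if $F_a\in X$, and $\|\Gamma_a\|\asymp\|F_a\|_X$.
\end{lettertheorem}

An infinite matrix $\Gamma_b$ has rank at most $n$ if and only if $b$ satisfies a nontrivial recurrence $\sum_{i=0}^nc_ib_{j+i}=0$, $j\ge0$. For $F_b\in X$, this means exactly that $F_b\in\mathcal R_n$. So Theorem~\ref{th:A} gives $\rho_n(\Gamma_a)\asymp\dist_X(F_a,\mathcal R_n)$. Both sequences $\beta$ satisfy \eqref{eq:B}, and the result follows from Theorem~\ref{th:main}.\hfill$\Box$

\subsection{Proof of Corollary~\ref{co:schatten}}
Write $s_k=s_k(\Gamma_a)$ and $t=\sum_{k\ge n}s_k^p$. Let $C_0$ be the constant in Theorem~\ref{th:main}, and let $I$ be a positive integer. Among the numbers $2n,4n,\dots,2^In$ there is one, say $n'$, with
$$
n's_{n'}^p\le2\sum_{n'/2\le k<n'}s_k^p\le\frac{2t}I .
$$
Take $\Gamma_b$ of rank at most $C_0n'$ with $\|\Gamma_a-\Gamma_b\|\le C_0s_{n'}$. We bound the first $(C_0+1)n'$ singular values of $\Gamma_a-\Gamma_b$ by its norm, and the others by $s_{k+C_0n'}(\Gamma_a-\Gamma_b)\le s_k$. This gives
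$$
\|\Gamma_a-\Gamma_b\|_{S_p}^p\le(C_0+1)C_0^p\,n's_{n'}^p+\sum_{k\ge n'}s_k^p\le\Big(1+\frac{2(C_0+1)C_0^p}I\Big)t .
$$
It remains to choose $I$ large.\hfill$\Box$

\section{Proof of Theorem~\ref{th:dirichlet}}

In this section the implied constants may depend on $v$. Since $\beta_j^2=2j^2\int_0^1s^{2j-1}v(s)\,ds$ for $j\ge1$, the moment estimate for weights in $\DD$ \cite[Lemma~5(vi)]{PS} gives
$$
\beta_j^2\asymp(j+1)^2\,\widehat v\Big(1-\frac1{j+1}\Big),\qquad j\ge0 .
$$
Consequently,
\begin{equation}\label{eq:doubling}
\beta_j\asymp\beta_k\qquad\text{whenever }\ \frac12\le\frac{j+1}{k+1}\le2,
\end{equation}
and (ii) is equivalent to
\begin{equation}\label{eq:decr}
\beta_k\lesssim\beta_j,\qquad j\le k .
\end{equation}

\subsection{(ii)$\Rightarrow$(iii)$\Rightarrow$(i)}
Assume \eqref{eq:decr}. The sequence $\gamma_j=\min_{i\le j}\beta_i^2$ decreases to a limit $\gamma_\infty\ge0$, and $\gamma_j\asymp\beta_j^2$. Let $\lambda$ be the rotation invariant measure that gives mass $\gamma_\infty$ to the unit circle and mass $\gamma_{2^i}-\gamma_{2^{i+1}}$ to the circle of radius $\exp(-2^{-i-1})$, $i\ge0$. Then
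$$
\int|z|^{2j}\,d\lambda=\gamma_\infty+\sum_{i\ge0}(\gamma_{2^i}-\gamma_{2^{i+1}})e^{-j2^{-i}}.
$$
The terms with $2^i\ge j$, together with $\gamma_\infty$, have sum comparable to $\gamma_j$. By \eqref{eq:doubling}, there is $C$ such that $\gamma_{2^i}\le C(j2^{-i})^C\gamma_j$ for $2^i<j$. So the other terms have sum $\lesssim\gamma_j$. This proves (iii).

If (iii) holds, then $\beta$ is comparable to the sequence $(\int|z|^{2j}\,d\lambda)^{1/2}$. This sequence satisfies \eqref{eq:B} for the same reason as the one attached to $A^2_v$. Property (i) is preserved under equivalent norms, so it follows from Theorem~\ref{th:main}.

\subsection{(i)$\Rightarrow$(ii)}
Suppose that (i) holds with constant $C_0$ and that \eqref{eq:decr} fails. From now on the implied constants may also depend on $C_0$. Take $j<k$ with $\beta_k/\beta_j$ very large. By \eqref{eq:doubling}, $k$ is large and $j\le k/10$. Let $a_k=1$ and $a_i=0$ for $i\ne k$, and put
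$$
n=\Big\lfloor\frac k{40C_0}\Big\rfloor,\qquad d=\Big\lfloor\frac k{10}\Big\rfloor .
$$
The nonzero singular values of $\Gamma_a$ are the numbers $(\beta_i\beta_{k-i})^{-1}$, $0\le i\le k$. Discarding those with $\min\{i,k-i\}<\lfloor n/2\rfloor$ and using \eqref{eq:doubling}, we obtain
\begin{equation}\label{eq:upper}
s_n(\Gamma_a)\lesssim\beta_k^{-2}.
\end{equation}

Let $\rank\Gamma_b\le C_0n$. We use an averaging argument that is familiar from inequalities for exponential sums; compare \cite{BE}. The vectors $(b_l,\dots,b_{l+d})$, $l\ge0$, span a subspace of $\C^{d+1}$ of dimension at most $C_0n\le(d+1)/4$. The orthogonal projection onto this subspace thus has a diagonal entry, say of index $i$, that is at most $1/4$. Hence
$$
4|b_{l+i}|^2\le|b_l|^2+\dots+|b_{l+d}|^2,\qquad l\ge0 .
$$
Taking $l=k-i$, we deduce that
$$
\sum_{|l-k|\le d}|a_l-b_l|^2\ge|1-b_k|^2+3|b_k|^2\ge\frac34 .
$$
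The $j$th row of $\Gamma_a-\Gamma_b$ contains the entries $(a_l-b_l)/(\beta_j\beta_{l-j})$, and $\beta_{l-j}\asymp\beta_k$ for $|l-k|\le d$. Therefore
$$
\rho_{C_0n}(\Gamma_a)\gtrsim(\beta_j\beta_k)^{-1}.
$$
Together with (i) and \eqref{eq:upper}, this gives $\beta_k\lesssim\beta_j$, contrary to the choice of $j$ and $k$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem, Math. USSR-Sb. 15 (1971), 31--73.

\bibitem{ACP} F. Andersson, M. Carlsson and K.-M. Perfekt, AAK-type theorems for Hankel operators on weighted spaces, Bull. Sci. Math. 139 (2015), 184--197.

\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, Bilinear forms on the Dirichlet space, Anal. PDE 3 (2010), 21--47.

\bibitem{BDS} C. Bellavita, E. Dellepiane and G. Stylogiannis, Rhaly operators on weighted Hardy spaces and factorable matrices, arXiv:2606.15875.

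\bibitem{BE} P. Borwein and T. Erd\'elyi, Pointwise Remez- and Nikolskii-type inequalities for exponential sums, Math. Ann. 316 (2000), 39--60.

\bibitem{EP} S. Eskandari and A. Per\"al\"a, Hankel forms and measures on weighted Bergman spaces, arXiv:2409.17709.

\bibitem{FM} S. D. Fisher and C. A. Micchelli, The $n$-width of sets of analytic functions, Duke Math. J. 47 (1980), 789--801.

\bibitem{JPR} S. Janson, J. Peetre and R. Rochberg, Hankel forms and the Fock space, Rev. Mat. Iberoamericana 3 (1987), 61--138.

\bibitem{KLMMS} M. Kapralov, H. Lawrence, M. Makarov, C. Musco and K. Sheth, Toeplitz low-rank approximation with sublinear query complexity, Proc. ACM-SIAM Symposium on Discrete Algorithms, 2023.

\bibitem{KMS} M. Kapralov, C. Musco and K. Sheth, Sublinear time low-rank approximation of Hankel matrices, preprint, 2025.

\bibitem{Lusky} W. Lusky, On the isomorphism classes of weighted spaces of harmonic and holomorphic functions, Studia Math. 175 (2006), 19--45.

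\bibitem{NPW} D. Norrbo, J. A. Pel\'aez and F. Wu, The boundedness problem for generalized Hilbert operators on Hardy spaces, arXiv:2608.19086.

\bibitem{PP} J. Pau and J. A. Pel\'aez, Schatten classes of integration operators on Dirichlet spaces, J. Anal. Math. 120 (2013), 255--289.

\bibitem{PS} J. A. Pel\'aez and D. Seco, Schatten classes of generalized Hilbert operators, arXiv:1510.05455.

\bibitem{Peller} V. V. Peller, Hankel Operators and Their Applications, Springer, New York, 2003.

\bibitem{Prokhorov} V. A. Prokhorov, On a theorem of Adamyan, Arov and Krein, Mat. Sb. 184 (1993), 89--104.

\bibitem{Rakhmanov} E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, Sb. Math. 187 (1996), 1213--1228.

\bibitem{Rochberg} R. Rochberg, Toeplitz and Hankel operators on the Paley--Wiener space, Integral Equations Operator Theory 10 (1987), 187--235.

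\bibitem{ST} E. B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, Berlin, 1997.

\bibitem{Semmes} S. Semmes, Trace ideal criteria for Hankel operators, and applications to Besov spaces, Integral Equations Operator Theory 7 (1984), 241--281.

\bibitem{TV} S. Treil and A. Volberg, A fixed point approach to Nehari's problem and its applications, Oper. Theory Adv. Appl. 71 (1994), 165--186.

\end{thebibliography}

\end{document}
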